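\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\noi}{\noindent}
\newcommand{\corrdeg}{\textnormal{corr.\,deg}}
\newcommand{\irr}{\textnormal{irr}}
\newcommand{\Res}{\textnormal{Res}}
\newcommand{\prim}{\textnormal{prim}}

\begin{document}

\title[Correspondences between hypersurfaces]{Correspondences Between Hypersurfaces via Focal Directions}
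\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\setlength{\parskip}{.1in minus .04in}

\section*{Introduction}

The aim of this note is to give a short proof of the theorem of Lazarsfeld and Martin \cite{LM} computing the correspondence degree between two very general hypersurfaces. We replace the central estimates of their argument by the fact that eigenvectors with distinct eigenvalues are linearly independent. The formula then comes out in a slightly larger range of degrees.

We begin with the definitions. Let $X$ and $Y$ be irreducible projective varieties of the same dimension $n \ge 1$. A \textit{correspondence} is an irreducible $n$-dimensional subvariety $Z \subseteq X \times Y$ that maps onto $X$ and onto $Y$, and one sets
\[
\corrdeg(X,Y) \ = \ \min_Z \big\{ \deg(Z/X) \cdot \deg(Z/Y) \big\}.
\]
Write $\irr(X)$ for the smallest degree of a dominant rational map $X \dra \PP^n$. Given two such maps $\phi : X \dra \PP^n$ and $\psi : Y \dra \PP^n$, any component of their fibre product that dominates $\PP^n$ is a correspondence, of degree at most $\deg \phi$ over $Y$ and at most $\deg \psi$ over $X$. Hence
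\[
\corrdeg(X,Y) \ \le \ \irr(X) \cdot \irr(Y). \tag{*}
\]
For very general hypersurfaces of large degree one cannot do better:

\begin{theoremalpha} \label{ThmA}
Let $X, Y \subseteq \PP^{n+1}$ be a very general pair of hypersurfaces, of degrees $d, e \ge 2n+1$. Then
\[
\corrdeg(X,Y) \ = \ \irr(X) \cdot \irr(Y) \ = \ (d-1)(e-1).
\]
If $\max\{d,e\} \ge 2n+2$, then every correspondence attaining the minimum is birationally the fibre product of coverings $X \dra \PP^n$ and $Y \dra \PP^n$ of degrees $d-1$ and $e-1$.
\end{theoremalpha}

\noi For $d, e \ge 2n+2$ this is \cite[Theorem A]{LM}. The extension to degree $2n+1$ appears to be new. The equality $\irr(X) = d-1$, due to Bastianelli, De Poi, Ein, Lazarsfeld and Ullery \cite{BDELU}, is an input to the proof in \cite{LM}; here it is a consequence.

Our starting point is that of \cite{LM}, which follows \cite{BDELU} and Yang \cite{Yang}. Suppose that $\deg(Z/Y)$ is small. By a theorem of Bastianelli, Cortini and De Poi \cite{BCD}, which for surfaces goes back to Lopez and Pirola \cite{LP}, the fibre of $Z$ over a general $y \in Y$ spans a line $\ell_y$. The remaining points of $X \cap \ell_y$ sweep out subvarieties $S \subseteq X$, and the real problem is to show that each $S$ is a point. In \cite{LM} this is done by counting the points that $S$ contributes to $\ell_y$. A ramification estimate bounds their number from above. A lower bound is found by slicing $Y$ down to the dimension of $S$, applying the projection formula, and invoking a refined form of the results of Ein \cite{Ein} and Voisin \cite{Voisin} that says how many points are separated by the canonical forms of $S$. The two bounds turn out to be incompatible.

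We show that one does not have to count points or to separate them. A single canonical form on $S$ is enough, because of the following general fact.

\begin{theoremalpha} \label{ThmB}
Let $Y$ be a smooth projective $n$-fold, and let $y \mapsto \ell_y$ be a rational map from $Y$ to the Grassmannian of lines in $\PP^{n+1}$, whose lines sweep out a dense subset of $\PP^{n+1}$. Let $V \subseteq \PP^{n+1} \times Y$ be an irreducible $n$-dimensional subvariety dominating $Y$, whose fibre over a general point $y$ is contained in $\ell_y$. If the image $S \subseteq \PP^{n+1}$ of $V$ has dimension $s < n$, then
\[
p_g(S) \ \le \ h^{s,0}(Y).
\]
\end{theoremalpha}

\noi In the setting of Theorem \ref{ThmA}, if $0 < s < n$ then the right side vanishes by the Lefschetz theorem, while the left side is positive by Ein's theorem. So $S$ is a point.

The proof of Theorem \ref{ThmB} is linear algebra. If $y$ moves so as to keep one point of $V$ on $\ell_y$ stationary, then its velocity is an eigenvector of a certain endomorphism of $T_yY$, and the eigenvalue records which point it is. This prevents any cancellation in the trace of a canonical form on $S$. The eigenvectors in question are the classical focal directions of a congruence of lines; see for instance De Poi and Mezzetti \cite{DM}, who follow Agafonov and Ferapontov. The closest precedent that we know for their use here is Bastianelli's case-by-case proof \cite{Bast} that $S$ is rational when $n = 2$ and $Y = \PP^2$.

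The note is arranged as follows. In \S 1 we recall three known facts about very general hypersurfaces, with proofs. Theorem \ref{ThmB} is established in \S 2 and Theorem \ref{ThmA} in \S 3, and \S 4 raises two questions. Beyond basic Hodge theory and resolution of singularities, we quote only the Lefschetz hyperplane theorem and Griffiths' description of the cohomology of a hypersurface by residues.

All varieties are over $\CC$. The geometric genus $p_g(S)$ is that of a desingularization of $S$, and $H^{s,0}$ denotes the space of holomorphic $s$-forms.

\section{Traces and very general hypersurfaces}

This section collects background material; none of the statements is new. Throughout, $Y$ is a smooth projective variety of dimension $n$.

\subsection*{Traces}
Let $S$ be an irreducible projective variety of dimension $s$, with desingularization $S'$. Let $V \subseteq S \times Y$ be an irreducible $n$-dimensional subvariety dominating both factors, of degree $k$ over $Y$. Choose a desingularization $V'$ of $V$ that admits morphisms $a : V' \to S'$ and $b : V' \to Y$. If $\omega \in H^{s,0}(S')$, then the direct image $b_* a^* \omega$ is a $\bar\partial$-closed current of type $(s,0)$ on $Y$, and hence a holomorphic form. This defines the \textit{trace}
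\[
V_* \, : \, H^{s,0}(S') \lra H^{s,0}(Y),
\]
which is the restriction of the map $b_*a^*$ on cohomology.

Near a general point $y \in Y$, the variety $V$ is the union of the graphs of $k$ holomorphic submersions $x_1, \ldots, x_k$ from $Y$ to the open set where $S'$ and $S$ coincide. Their values at $y$ are the $k$ distinct points of the fibre $V_y \subseteq S$, and
\begin{equation} \label{Trace}
V_* \omega \ = \ x_1^* \omega + \cdots + x_k^* \omega.
\end{equation}

\subsection*{Very general hypersurfaces}
We say that a hypersurface $X \subseteq \PP^{n+1}$ of degree $d$ is \textit{very general with respect to} $Y$ if it has an equation $F$ whose coefficients are algebraically independent over some countable algebraically closed field of definition $k_0 \subseteq \CC$ of $Y$. Such an $X$ is smooth. In a very general pair of hypersurfaces each member is very general with respect to the other, since we may take all the coefficients of the two equations to be algebraically independent over $\QQ$.

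For the rest of this section $X = \{F = 0\}$ is very general with respect to $Y$, and $d \ge n+2$. For a form $u$ of degree $d$, put $X_u = \{F + u = 0\}$. Generality enters only through the following standard observation.

\begin{lemma} \label{Deform}
Every morphism $f : W \to X \times Y$ from a smooth projective variety extends to a holomorphic family of morphisms $f_u : W_u \to X_u \times Y$, where $\{W_u\}$ is a smooth projective family parametrized by a ball around $0$ in the space of all forms of degree $d$.
\end{lemma}

\begin{proof}
The coefficients of $F$ generate a polynomial ring $R \subseteq \CC$ over $k_0$, and $W$ and $f$ are defined over a finitely generated $R$-algebra $R' \subseteq \CC$. After inverting an element of $R'$, we may assume that $R'$ is smooth over $R$ and that the model of $W$ is smooth and projective over $R'$. Extending scalars from $k_0$ to $\CC$ gives a family of morphisms whose base is smooth over the space of forms. The inclusion $R' \subseteq \CC$ is a point of the base, lying over $F$, at which we recover $f$. Now restrict to a local analytic section through this point.
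\end{proof}

The first consequence is usually deduced from monodromy; compare \cite[\S 1]{LM}. We use Griffiths' theorem \cite{Griffiths}, \cite[\S 6.1]{VoisinBook} instead. Let $\Omega$ be a generator of $H^0\big(K_{\PP^{n+1}}(n+2)\big)$. The theorem says that the primitive cohomology $H^n(X,\CC)_\prim$ is spanned by the classes
\[
\Res \, \frac{Q \, \Omega}{F^{q+1}}, \qquad q \ge 0, \quad \deg Q = (q+1)d - n - 2,
\]
and that those with $q = 0$ make up $H^{n,0}(X)$.

\begin{proposition}[\textbf{Null trace}] \label{Null}
For any correspondence $Z \subseteq X \times Y$, the trace $Z_* : H^{n,0}(X) \to H^{n,0}(Y)$ is zero.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Deform} to a desingularization of $Z$, and write $f_u = (a_u, b_u)$. Under the flat identification $H^n(X_u, \CC) = H^n(X, \CC)$, the map $\lambda = b_{u*}a_u^*$ is independent of $u$. It is defined over $\QQ$, and it carries $H^{n,0}(X_u)$ into $H^{n,0}(Y)$. So for every form $P$ of degree $d-n-2$ and all small $u$,
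\[
\lambda \Big( \Res \, \frac{P \, \Omega}{F+u} \Big) \ \in \ H^{n,0}(Y).
\]
Differentiating at $u = 0$ in the directions of degree $d$ forms $G_1, \ldots, G_q$, we get
\[
\lambda \Big( \Res \, \frac{P G_1 \cdots G_q \, \Omega}{F^{q+1}} \Big) \ \in \ H^{n,0}(Y).
\]
Every monomial of degree $(q+1)d - n - 2$ is such a product $PG_1 \cdots G_q$. Hence $\lambda\big(H^n(X,\CC)_\prim\big)$ lies in $H^{n,0}(Y)$. Being stable under complex conjugation, it is zero.
\end{proof}

The second consequence is a theorem of Ein \cite{Ein}. The proof below is a condensed form of the normal bundle arguments of Clemens \cite{Clemens}, Ein and Voisin \cite{Voisin}.

\begin{proposition}[\textbf{Ein}] \label{EinProp}
If $d \ge 2n+1$, then every irreducible subvariety $S \subseteq X$ of positive dimension has $p_g(S) > 0$.
\end{proposition}

\begin{proof}
Let $f : S' \to X$ be a desingularization of $S$, and let $c \le n-1$ be the codimension of $S$ in $X$. The normal sheaves $N_X = f^*T_X / T_{S'}$ and $N = f^*T_{\PP^{n+1}} / T_{S'}$ sit in an exact sequence
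\[
0 \lra N_X \lra N \xrightarrow{\ dF \ } f^*\OO(d) \lra 0.
\]
By Lemma \ref{Deform}, applied with a constant map to $Y$, the morphism $f$ deforms along $F - \varepsilon G$ for every form $G$ of degree $d$. The velocity of this deformation is a section $\nu_G \in H^0(N)$, and differentiating $(F - \varepsilon G) \circ f_\varepsilon = 0$ gives $dF(\nu_G) = G$.

Fix a general point $p \in S$. Choose coordinates $z_0, \ldots, z_{n+1}$ so that $p = [1:0:\cdots:0]$ and so that $\partial/\partial z_1, \ldots, \partial/\partial z_c$ span a complement to $T_pS$ in $T_pX$. For $1 \le i \le c$ the form $\partial F / \partial z_i$ vanishes at $p$, so we can write $z_0^2 \, \partial F/\partial z_i = \sum_{j \ge 1} z_j G_{ij}$ with $\deg G_{ij} = d$. Then
\[
\sigma_i \ = \ z_0^2 \, \frac{\partial}{\partial z_i} \, - \, \sum_{j \ge 1} z_j \, \nu_{G_{ij}}
\]
is a section of $N(1)$ killed by $dF$, that is, a section of $N_X(1)$. Its value at $p$ is $\partial / \partial z_i$.

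Since $d - n - 2 - c \ge 0$, the bundle $K_X(-c) = \OO_X(d-n-2-c)$ has a section $\eta$ that is non-zero at $p$. Contract $f^*\eta$ with local lifts of $\sigma_1, \ldots, \sigma_c$ to $f^*T_X(1)$, and restrict to $T_{S'}$. The result does not depend on the lifts, because $T_{S'}$ has rank $n-c$. It is therefore a holomorphic form of top degree on $S'$, and it is non-zero at $p$.
\end{proof}

\subsection*{Collinearity}
The last fact that we need is \cite[Theorem 2.5]{BCD}.

\begin{lemma}[\textbf{Bastianelli--Cortini--De Poi}] \label{Collinear}
Let $Z \subseteq X \times Y$ be a correspondence of degree $\delta$ over $Y$. Then $\delta \ge d-n$. If $\delta \le 2d - 2n - 3$, then the general fibre $Z_y \subseteq X$ lies on a line.
\end{lemma}

\begin{proof}
Put $m = d-n-2$, so that $K_X = \OO_X(m)$. By \eqref{Trace} and Proposition \ref{Null}, no form of degree $m$ is non-zero at exactly one point of $Z_y$. We may assume that $\delta \le 2m+1$, since otherwise there is nothing to prove.

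We claim that each $x \in Z_y$ lies on a line containing at least $m+2$ points of $Z_y$. If not, list the other points $p_1, \ldots, p_{\delta-1}$ so that those on any one line through $x$ are consecutive. Each such block has at most $m$ members, so $p_j$ and $p_{j+m}$ are never collinear with $x$. For $1 \le j \le m$, choose a linear form that is non-zero at $x$ and vanishes at those of $p_j, p_{j+m}$ that exist. The product of these $m$ forms is non-zero at $x$ and at no other point of $Z_y$, a contradiction.

In particular $\delta \ge m+2$. Two distinct lines as in the claim would contain at least $2m+3$ points of $Z_y$. So there is only one, and it contains all of $Z_y$.
\end{proof}

\section{Congruences of lines}

This section contains the new part of the argument. It is independent of what we have said about hypersurfaces.

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $\omega$ be a non-zero holomorphic $s$-form on a desingularization of $S$. It suffices to show that $V_*\omega \ne 0$.

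Choose affine coordinates $(t,w) \in \CC \times \CC^n$ on the complement of a hyperplane not containing $S$, with $t$ non-constant on the general line $\ell_y$. Then $\ell_y$ has the equation
\[
w \ = \ A(y) + tB(y)
\]
for rational maps $A, B : Y \dra \CC^n$. The map $(t,y) \mapsto \big(t, A(y) + tB(y)\big)$ is dominant by hypothesis, so its Jacobian $\det(dA + t \, dB)$ is not identically zero. After translating $t$, we may assume that $dA$ is invertible at a general point of $Y$.

Fix a general point $y \in Y$. The branches of $V$ near $y$ have the form
\[
x_i \ = \ (t_i \, , \, A + t_i B), \qquad 1 \le i \le k,
\]
where the $t_i$ are holomorphic functions with distinct values at $y$. As $y$ is general, $\omega$ is non-zero at each $x_i(y)$. The kernel $K_i \subseteq T_yY$ of $dx_i$ has dimension $n - s > 0$. If $v \in K_i$, then $dt_i(v) = 0$, and hence
\[
dA(v) + t_i(y) \, dB(v) \ = \ 0.
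\]
So $t_i(y) \ne 0$, and $K_i$ lies in the eigenspace of $(dA)^{-1} \circ dB$ with eigenvalue $-1/t_i(y)$. These eigenvalues are distinct. Therefore the sum
\begin{equation} \label{Direct}
K_1 + \cdots + K_k \ \subseteq \ T_yY
\end{equation}
is direct.

We can thus choose a complement $L \subseteq T_yY$ to $K_1$ that contains $K_2, \ldots, K_k$. It has dimension $s$, and $dx_1$ maps it isomorphically onto the tangent space of $S$, so $x_1^*\omega$ is non-zero on $L$. For $i \ge 2$ the map $dx_i$ has a kernel on $L$, so $x_i^* \omega$ vanishes on $L$. By \eqref{Trace}, $V_*\omega$ is non-zero on $L$.
\end{proof}

\begin{example}[\textbf{Sharpness}]
The chords of a smooth non-degenerate curve $C \subseteq \PP^3$ are parametrized by its symmetric square $Y$. Taking $S = C$ gives equality in Theorem \ref{ThmB}. The hypothesis $s < n$ cannot be dropped: the lines through a point are parametrized by $\PP^n$, and they meet every hypersurface. \qed
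\end{example}

\begin{remark}[\textbf{The ramification estimate}]
Counting dimensions in \eqref{Direct} gives $k(n-s) \le n$. This is the upper bound that \cite{BDELU}, \cite{Yang} and \cite{LM} obtain from a relative canonical divisor. We do not use it.
\end{remark}

\section{Correspondences of small degree}

We now prove Theorem \ref{ThmA}, by bounding the two degrees of a correspondence one at a time.

\begin{theorem} \label{OneSided}
Let $Y$ be a smooth projective $n$-fold with $H^{s,0}(Y) = 0$ for $0 < s < n$. Let $X \subseteq \PP^{n+1}$ be a hypersurface of degree $d \ge 2n+1$ that is very general with respect to $Y$. Then every correspondence $Z \subseteq X \times Y$ satisfies
\[
\deg(Z/Y) \ \ge \ d-1.
\]
If equality holds and $d \ge 2n+2$, then $Z$ is birationally the fibre product of the projection $\phi : X \dra \PP^n$ from a point of $X$ and a covering $\psi : Y \dra \PP^n$.
\end{theorem}

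\begin{proof}
Put $\delta = \deg(Z/Y)$. Suppose either that $\delta \le d-2$, or that $\delta = d-1$ and $d \ge 2n+2$. We must show that $\delta = d-1$ and that $Z$ is a fibre product as stated.

In both cases $\delta \le 2d-2n-3$. By Lemma \ref{Collinear}, the general fibre $Z_y$ consists of $\delta \ge d-n \ge 2$ points on a line $\ell_y$. These lines do not lie in $X$, by Proposition \ref{EinProp}. The closure of their union is irreducible and contains $X$, so it is all of $\PP^{n+1}$. Write
\[
X \cdot \ell_y \ = \ Z_y + R_y,
\]
where $R_y$ is effective of degree $d - \delta$, and note that $1 \le d - \delta \le n$.

Let $V \subseteq X \times Y$ be any irreducible component, dominating $Y$, of the subvariety traced out by the $R_y$. Let $S \subseteq X$ be its image, and put $s = \dim S$. Since $\deg(V/Y) \le n < d-n$, Lemma \ref{Collinear} shows that $V$ does not dominate $X$. Thus $s < n$. If $s > 0$, then Proposition \ref{EinProp} and Theorem \ref{ThmB} give the contradiction
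\[
0 \ < \ p_g(S) \ \le \ h^{s,0}(Y) \ = \ 0.
\]
Hence $S$ is a point $o \in X$, lying on all the lines $\ell_y$.

Because these lines fill up $\PP^{n+1}$, the assignment $y \mapsto \ell_y$ is a dominant map $\psi$ from $Y$ to the projective space $\PP^n$ of lines through $o$. In particular, $o$ is the only point common to all of them, and the general one is transverse to $X$ at $o$. As $V$ was arbitrary, it follows that $R_y = o$. So $\delta = d-1$, and
\[
Z_y \ = \ \phi^{-1}\big(\psi(y)\big)
\]
for general $y$, where $\phi$ is projection from $o$. This says that $Z$ coincides with $X \times_{\PP^n} Y$ over a dense open subset of $\PP^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By the Lefschetz hyperplane theorem, neither $X$ nor $Y$ carries a non-zero holomorphic $s$-form with $0 < s < n$. So Theorem \ref{OneSided} applies in both directions, and every correspondence satisfies
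\begin{equation} \label{Both}
\deg(Z/Y) \, \ge \, d-1, \qquad \deg(Z/X) \, \ge \, e-1.
\end{equation}
Projection from a point of the hypersurface shows that $\irr(X) \le d-1$ and $\irr(Y) \le e-1$. Together with (*), this gives
\[
(d-1)(e-1) \ \le \ \corrdeg(X,Y) \ \le \ \irr(X) \cdot \irr(Y) \ \le \ (d-1)(e-1),
\]
and equality holds throughout.

If $Z$ attains the minimum, then both inequalities in \eqref{Both} are equalities. Say $d \ge 2n+2$. By Theorem \ref{OneSided}, $Z$ is birationally the fibre product of coverings $\phi$ and $\psi$, with $\deg \phi = d-1$ and $\deg \psi = \deg(Z/X) = e-1$.
\end{proof}

\begin{remark}[\textbf{The case $Y = \PP^n$}]
Taking $Y = \PP^n$ in Theorem \ref{OneSided} gives Yang's bound \cite[Theorem A]{Yang}, with his hypothesis $d \ge 2n+2$ weakened to $d \ge 2n+1$. Taking for $Z$ the graph of a covering $X \dra \PP^n$ then recovers \cite[Theorem C]{BDELU}. Some input like Proposition \ref{EinProp} is unavoidable here: a smooth surface of degree $d \ge 5$ that contains a rational curve admits a correspondence of degree $d-2$ over $\PP^2$, by \cite[Theorem 1.2]{Bast}.
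\end{remark}

\section{Questions}

We close with two questions suggested by the proof.

Bastianelli, Cortini and De Poi \cite{BCD} conjectured that if exactly one line of a congruence passes through a general point, and the lines are not concurrent, then each component of the fundamental locus contains rational curves. They observed that this, together with Clemens's theorem \cite{Clemens}, would compute $\irr(X)$. Theorem \ref{ThmB} serves as a substitute for their conjecture, with Ein's theorem in the place of Clemens's. One may still hope for more.

\begin{question}
In Theorem \ref{ThmB}, suppose that $Y$ is rational and $s > 0$. Is $S$ uniruled?
\end{question}

Our description of the minimal correspondences leaves out one pair of degrees, where Lemma \ref{Collinear} no longer forces the fibres to be collinear.

\begin{question}
When $d = e = 2n+1$, is every correspondence attaining the minimum in Theorem \ref{ThmA} still a fibre product?
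\end{question}

\end{document}
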